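\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vcY}{\boldsymbol{\mathcal{Y}}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\mathsf{pl}_\ell}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Proof of the Zero-Rate Threshold\\for List-Decoding and List-Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A code in $[q]^n$ is $(p,\ell,L)_q$-list-recoverable if, however one assigns a list of $\ell$ symbols to each coordinate, fewer than $L$ codewords miss these lists in at most $pn$ coordinates. Resch, Yuan and Zhang determined the zero-rate threshold $p_*$ of such codes: positive rate is achievable for $p<p_*$, while for $p>p_*$ the size of the code is bounded independently of $n$.

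We give a short, elementary proof of their theorem for all $q$, $\ell$ and $L$. It uses no Ramsey theory, no symmetrization of types and no reduction to constant weight. It also gives the explicit bound $|\cC|\le L(L-1)\,q^{\ln(2L)/(2\eps^2)}$ at radius $p_*+\eps$, for every $\eps>0$.

The idea is to sample codewords with probability proportional to $P(\vx)^\theta$, where $P$ is the product distribution that maximizes $\sum_{\vx\in\cC}P(\vx)^\theta$. Maximality says that these codewords obey the Chernoff bounds of random words of length $\theta n$, and the Plotkin bound follows by a union bound.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

How many errors can a code of positive rate withstand? For unique decoding of binary codes, Plotkin~\cite{Plo60} showed that the answer is a $1/4$ fraction, and that beyond this point a code has only boundedly many codewords. The same question can be asked for \emph{list-decoding}, where the decoder may return up to $L-1$ candidates. It can also be asked for \emph{list-recovery}, where in addition the decoder receives $\ell$ possible symbols for each coordinate.

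\paragraph{Zero-rate thresholds for list-decoding and -recovery}
For $\vz\in[q]^L$, let $\pl(\vz)$ be the largest number of entries of $\vz$ that a set of $\ell$ symbols can cover. With $U$ the uniform distribution on $[q]$, put
\begin{equation}
\label{eq:pstar}
p_*=p_*(q,\ell,L)\coloneqq 1-\frac1L\E_{\vZ\sim U^{\otimes L}}[\pl(\vZ)].
\end{equation}
The main theorem of Resch, Yuan and Zhang~\cite{RYZ22} identifies $p_*$ as the threshold. It has two parts.
\begin{itemize}
\item For $p>p_*$, every $(p,\ell,L)_q$-list-recoverable code has size bounded independently of the blocklength. This is the \emph{Plotkin bound}, and it is the difficult part.
\item For $p<p_*$, there are $(p,\ell,L)_q$-list-recoverable codes of positive rate.
\end{itemize}
We prove both parts. Our contribution is the proof of the first, which is contained in Sections~\ref{sec:uniform}--\ref{sec:plotkin} and treats list-decoding ($\ell=1$) and list-recovery together. The only result it quotes is Hoeffding's lemma.

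\subsection{Our techniques}

Given $L$ codewords, the natural center to try consists of the $\ell$ most popular symbols in each coordinate. Plotkin's averaging argument bounds the \emph{average} distance from the $L$ codewords to this center. To contradict list-recoverability, however, \emph{each} of the $L$ distances must be small. The proof in~\cite{RYZ22} bridges this gap in three steps. It slices the code by weight, extracts by the hypergraph Ramsey theorem a subcode whose $L$-tuples have nearly equal types, and shows by a generalization of a lemma of Koml\'os that the common type is nearly symmetric.

\paragraph{Tilting the code}
We keep the whole code and change the distribution on it. If the coordinates of a random codeword were independent, each distance would concentrate and there would be no gap to bridge. Lemma~\ref{lem:tilt} provides, on any code, a distribution with the exponential moment bounds of $\theta n$ independent coordinates. No codeword has probability above $q^{\theta n}/|\cC|$. A constant value of $\theta n$ already gives enough concentration, so the cost does not depend on $n$.

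\paragraph{Uniform symbols are the worst case}
It remains to show that the expected $\ell$-plurality of i.i.d.\ symbols is smallest for the uniform distribution. We deduce this from the inequality $\pl(a,a,\vz)+\pl(b,b,\vz)\ge2\pl(a,b,\vz)$, which needs no case analysis. The second convexity statement of~\cite{RYZ22}, concerning a univariate function $g_{q,L,\ell}$, is not needed.

\subsection{Discussion on related work}

\paragraph{Earlier proofs}
Blinovsky settled the binary case~\cite{Bli86} and stated the result for $q$-ary list-decoding~\cite{Bli05,Bli08}. Resch, Yuan and Zhang~\cite{RYZ22} pointed out errors in the latter argument and treated list-recovery in general. The Ramsey--Koml\'os method is presented in detail by Bondaschi and Dalai~\cite{BD19}, and is applied to general adversarial channels in~\cite{ZBJ19}. The plurality center and the function $f$ below come from this line of work.

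\paragraph{The size of zero-rate codes}
At radius $p_*+\eps$, Alon, Bukh and Polyanskiy~\cite{ABP17} proved the bound $O_L(1/\eps)$ for $q=2$ and even $L$. Resch, Yuan and Zhang~\cite{RYZ23} later proved $O_{q,\ell,L}(1/\eps)$ for $q\ge3$ and small $\eps$. Both proofs use a linear programming relaxation, weighted average radii and the hypergraph Ramsey theorem. As $\eps\to0$ those bounds are much stronger than ours, and we do not recover them. Our bound improves on the Ramsey-type bound of~\cite{RYZ22} and holds for all $\eps>0$. For fixed $\eps$ it is polynomial in each of $q$ and $L$ when the other is fixed.

\paragraph{Sources of the ideas}
Lemma~\ref{lem:uniform} is known. It follows from the Schur convexity proved in~\cite{RYZ22}, and also from a theorem of Rinott on multinomial distributions~\cite{Rin73}. Approaching it by averaging two probabilities at a time was Blinovsky's plan~\cite{Bli05}.

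The inequality in Lemma~\ref{lem:tilt} has the form of Finner's generalized H\"older inequality~\cite{Fin92}, which yields Chernoff bounds for read-$k$ families~\cite{GLSS15}. It is closely related to the generating-polynomial characterization of entropic independence by Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV21}. Gaining approximate independence at a bounded cost in entropy is the theme of wringing~\cite{Ahl82} and of correlation rounding~\cite{RT12}. Gaining pseudorandomness from a maximal choice is familiar from spread approximations~\cite{KZ24}. We are not aware of an earlier statement of Lemma~\ref{lem:tilt}, or of its use in a Plotkin bound.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:uniform} and~\ref{sec:tilt} prove the two lemmas, and Section~\ref{sec:plotkin} combines them into the Plotkin bound. Section~\ref{sec:lb} gives the standard matching construction, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:g}, on which nothing else depends, discusses the function $g_{q,L,\ell}$.

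\section{Preliminaries}
\label{sec:prelim}

Fix integers $q\ge2$, $L\ge2$ and $1\le\ell\le q$. We write $\Delta([q])$ for the set of distributions on $[q]=\{1,\dots,q\}$, and $\binom{[q]}{\ell}$ for the set of $\ell$-subsets of $[q]$. For words $\vX_1,\dots,\vX_L\in[q]^n$, the $k$-th \emph{column} is $\vX^{(k)}\coloneqq(X_{1,k},\dots,X_{L,k})\in[q]^L$.

\begin{definition}[List-recoverability and capacity]
For $\vx\in[q]^n$ and $\vcY=(\cY_1,\dots,\cY_n)\in\binom{[q]}{\ell}^n$, let $d(\vx,\vcY)\coloneqq|\{k\in[n]:x_k\notin\cY_k\}|$. A code $\cC\subseteq[q]^n$ is \emph{$(p,\ell,L)_q$-list-recoverable} if for every $\vcY$ fewer than $L$ codewords $\vx$ satisfy $d(\vx,\vcY)\le pn$. The \emph{capacity} $C_{(p,\ell,L)_q}$ is the limit superior, as $n\to\infty$, of the largest rate $\frac1n\log_q|\cC|$ of such a code.
\end{definition}

\begin{definition}[$\ell$-plurality]
For $\vz\in[q]^L$ and $P\in\Delta([q])$, let
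\[
\pl(\vz)\coloneqq\max_{\Sigma\in\binom{[q]}{\ell}}|\{i\in[L]:z_i\in\Sigma\}|,
\qquad
f(P)\coloneqq\E_{\vZ\sim P^{\otimes L}}[\pl(\vZ)].
\]
Let $\Sigma(\vz)$ be the lexicographically first set attaining the maximum.
\end{definition}

Both $\pl(\vz)$ and $\Sigma(\vz)$ are unchanged when the entries of $\vz$ are reordered. In this notation $p_*=1-f(U)/L$.

We use Hoeffding's lemma~\cite{Hoe63}: for a random variable $\xi$ with values in $[0,1]$ and any real $s$,
\begin{equation}
\label{eq:hoeffding}
\E[e^{s\xi}]\le\exp\big(s\E[\xi]+s^2/8\big).
\end{equation}

\section{Main results}
\label{sec:main}

\begin{theorem}[Plotkin bound for list-recovery]
\label{thm:plotkin}
Let $\eps>0$ and $n\ge1$. Every $(p_*+\eps,\ell,L)_q$-list-recoverable code $\cC\subseteq[q]^n$ satisfies
\[
|\cC|\le L(L-1)\,q^{\ln(2L)/(2\eps^2)}.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:plotkin}.
\end{proof}

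For the other direction, put $\rho(\vz)\coloneqq1-\pl(\vz)/L$ and
\[
E_p(\lambda)\coloneqq-\lambda p-\log_q\E_{\vZ\sim U^{\otimes L}}\big[q^{-\lambda\rho(\vZ)}\big].
\]

\begin{theorem}[Lower bound on capacity, {\cite{RYZ22}}]
\label{thm:lb}
For all $p\ge0$ and $\lambda\ge0$ we have $C_{(p,\ell,L)_q}\ge E_p(\lambda)/(L-1)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:lb}.
\end{proof}

The bound in~\cite{RYZ22} is this one at the stationary point $\lambda_*$ of $E_p$. Together the two theorems locate the threshold.

\begin{corollary}[Zero-rate threshold]
The capacity $C_{(p,\ell,L)_q}$ is positive for $0\le p<p_*$ and zero for $p>p_*$.
\end{corollary}

\begin{proof}
We have $E_p(0)=0$ and $E_p'(0)=p_*-p$. So for $p<p_*$ a small $\lambda>0$ gives a positive bound in Theorem~\ref{thm:lb}. For $p>p_*$, apply Theorem~\ref{thm:plotkin}.
\end{proof}

\section{The uniform distribution minimizes $f$}
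\label{sec:uniform}

\begin{lemma}
\label{lem:uniform}
For every $P\in\Delta([q])$ we have $f(P)\ge f(U)$.
\end{lemma}

\begin{proof}
For $a,b\in[q]$ and $\vz\in[q]^{L-2}$,
\begin{equation}
\label{eq:exchange}
\pl(a,a,\vz)+\pl(b,b,\vz)\ge2\pl(a,b,\vz),
\end{equation}
as one sees by using the set $\Sigma(a,b,\vz)$ for both terms on the left.

By compactness, we may choose a minimizer $P$ of $f$ with $\sum_cP(c)^2$ as small as possible. Suppose that $T\coloneqq P(b)-P(a)>0$ for some $a,b$. For $0\le t\le T$, obtain $P_t$ from $P$ by moving mass $t$ from $b$ to $a$. In
\[
f(P_t)=\sum_{\vz\in[q]^L}\pl(\vz)\prod_{i=1}^LP_t(z_i),
\]
each factor $P_t(z_i)$ is affine in $t$, with slope $\one\{z_i=a\}-\one\{z_i=b\}$. The product rule, the symmetry of $\pl$ and~\eqref{eq:exchange} therefore give
\[
\frac{d^2}{dt^2}f(P_t)=L(L-1)\E_{\vZ\sim P_t^{\otimes(L-2)}}\big[\pl(a,a,\vZ)+\pl(b,b,\vZ)-2\pl(a,b,\vZ)\big]\ge0.
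\]
Now $P_T$ is $P$ with the symbols $a$ and $b$ exchanged, so $f(P_T)=f(P)$. By convexity $f(P_{T/2})\le f(P)$. But $P_{T/2}$ has a smaller sum of squares than $P$, a contradiction. Hence $P=U$.
\end{proof}

\section{Tilting a code}
\label{sec:tilt}

\begin{lemma}
\label{lem:tilt}
Let $\cC\subseteq[q]^n$ be nonempty and let $\theta>0$. There are $P_1,\dots,P_n\in\Delta([q])$ and a distribution $\nu$ on $\cC$ with the following properties.
\begin{enumerate}
\item[(i)] $\nu(\vx)\le q^{\theta n}/|\cC|$ for every $\vx\in\cC$.
\item[(ii)] If $\vX_1,\dots,\vX_L$ are drawn independently from $\nu$, then for every $h\colon[q]^L\to(0,\infty)$,
\[
\E\bigg[\prod_{k=1}^nh\big(\vX^{(k)}\big)^\theta\bigg]\le\prod_{k=1}^n\Big(\E_{\vZ\sim P_k^{\otimes L}}[h(\vZ)]\Big)^\theta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(P_1,\dots,P_n)$ in the compact set $\Delta([q])^n$ to maximize the continuous function
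\[
W(P_1,\dots,P_n)\coloneqq\sum_{\vx\in\cC}\prod_{k=1}^nP_k(x_k)^\theta.
\]
Let $W_*$ be the maximum, and set $\nu(\vx)\coloneqq W_*^{-1}\prod_kP_k(x_k)^\theta$ for $\vx\in\cC$. Then $W_*\ge W(U,\dots,U)=|\cC|q^{-\theta n}$ and $\nu(\vx)\le1/W_*$, which proves (i).

Given $h_1,\dots,h_n\colon[q]\to(0,\infty)$, define distributions $P_k'(a)\coloneqq P_k(a)h_k(a)/\E_{P_k}[h_k]$. The inequality $W(P_1',\dots,P_n')\le W_*$ reads
\begin{equation}
\label{eq:one-word}
\E_{\vX\sim\nu}\bigg[\prod_{k=1}^nh_k(X_k)^\theta\bigg]\le\prod_{k=1}^n\Big(\E_{Z\sim P_k}[h_k(Z)]\Big)^\theta.
\end{equation}
To obtain (ii), apply~\eqref{eq:one-word} to one word at a time. First fix $\vX_1,\dots,\vX_{L-1}$ and take $h_k(a)=h(X_{1,k},\dots,X_{L-1,k},a)$. This replaces the $k$-th factor by the $\theta$-th power of
\[
\E_{Z_L\sim P_k}\big[h(X_{1,k},\dots,X_{L-1,k},Z_L)\big],
\]
which is again a positive function of the $k$-th symbols of the remaining words. Repeating for $\vX_{L-1},\dots,\vX_1$ gives (ii).
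\end{proof}

\section{Plotkin bound for list-recovery: proof of Theorem~\ref{thm:plotkin}}
\label{sec:plotkin}

\begin{proof}[Proof of Theorem~\ref{thm:plotkin}]
We may assume that $\cC$ is nonempty. Apply Lemma~\ref{lem:tilt} with $\theta n=\ln(2L)/(2\eps^2)$. Draw $\vX_1,\dots,\vX_L$ independently from $\nu$, and define the center $\vcY$ by $\cY_k\coloneqq\Sigma(\vX^{(k)})$. Writing $\xi_i(\vz)\coloneqq\one\{z_i\notin\Sigma(\vz)\}$, we have
\[
d(\vX_i,\vcY)=\sum_{k=1}^n\xi_i\big(\vX^{(k)}\big).
\]

The functions $\xi_1,\dots,\xi_L$ sum to $L-\pl$. Since $\Sigma(\vz)$ ignores the order of the entries, they all have the same mean under $P_k^{\otimes L}$. This mean is therefore $1-f(P_k)/L$, which is at most $p_*$ by Lemma~\ref{lem:uniform}. Lemma~\ref{lem:tilt}(ii) with $h=e^{4\eps\xi_i}$, followed by~\eqref{eq:hoeffding}, gives
\[
\E\big[e^{4\eps\theta\,d(\vX_i,\vcY)}\big]
\le\prod_{k=1}^n\Big(\E_{\vZ\sim P_k^{\otimes L}}\big[e^{4\eps\xi_i(\vZ)}\big]\Big)^\theta
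\le e^{\theta n(4\eps p_*+2\eps^2)}.
\]
By Markov's inequality, for each $i\in[L]$,
\[
\Pr\big[d(\vX_i,\vcY)>(p_*+\eps)n\big]\le e^{-2\eps^2\theta n}=\frac1{2L}.
\]
Also $\Pr[\vX_i=\vX_j]\le q^{\theta n}/|\cC|$ for $i\ne j$, by Lemma~\ref{lem:tilt}(i).

Because $\cC$ is list-recoverable, in every outcome either some $\vX_i$ is at distance more than $(p_*+\eps)n$ from $\vcY$, or two of the words coincide. The union bound yields
\[
1\le\frac12+\binom L2\frac{q^{\theta n}}{|\cC|},
\]
that is, $|\cC|\le L(L-1)q^{\theta n}$.
\end{proof}

\section{Lower bound on list-recovery capacity: proof of Theorem~\ref{thm:lb}}
\label{sec:lb}

For completeness we include the usual expurgation argument, following~\cite{RYZ22}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume that $E\coloneqq E_p(\lambda)>0$. Draw $M\coloneqq\lfloor q^{nE/(L-1)}\rfloor$ words independently and uniformly from $[q]^n$. Call a set of $L$ indices \emph{bad} if its words $\vX_1,\dots,\vX_L$ all lie within distance $pn$ of a common $\vcY$. In that case
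\[
\sum_{k=1}^n\rho\big(\vX^{(k)}\big)\le\frac1L\sum_{i=1}^Ld(\vX_i,\vcY)\le pn.
\]
The columns are independent and uniform. By Markov's inequality, a given set is thus bad with probability at most $q^{\lambda pn}\big(\E[q^{-\lambda\rho(\vZ)}]\big)^n=q^{-nE}$.

The expected number of bad sets is at most $\binom MLq^{-nE}\le M/2$. Fix an outcome with at most $M/2$ bad sets and delete one index from each. The surviving words form a $(p,\ell,L)_q$-list-recoverable code. No word survives $L$ times, since $L$ copies of a word form a bad set. So the code has at least $M/(2L)$ distinct words, and letting $n\to\infty$ finishes the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The Plotkin bound for list-recovery follows from one maximization over product distributions, one exchange inequality and a Chernoff bound. Lemma~\ref{lem:tilt} makes no reference to the distance function, so it may simplify other zero-rate converses that now rely on Ramsey theory. We have not treated the Elias--Bassalygo-type bounds on the rate below the threshold, which are a further result of~\cite{RYZ22}. It would be interesting to know whether tilting can also give a size bound polynomial in $1/\eps$.

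\begin{thebibliography}{AJKPV21}

\bibitem[ABP17]{ABP17}
N.~Alon, B.~Bukh and Y.~Polyanskiy.
List-decodable zero-rate codes.
arXiv:1710.10663, 2017.

\bibitem[Ahl82]{Ahl82}
R.~Ahlswede.
An elementary proof of the strong converse theorem for the multiple-access channel.
\emph{J. Combin. Inform. System Sci.}, 7, 1982.

\bibitem[AJKPV21]{AJKPV21}
N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong.
Entropic independence I: Modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models.
arXiv:2106.04105, 2021.

\bibitem[BD19]{BD19}
M.~Bondaschi and M.~Dalai.
A revisitation of low-rate bounds on the reliability function of discrete memoryless channels for list decoding.
arXiv:1912.04411, 2019.

\bibitem[Bli86]{Bli86}
V.~M.~Blinovsky.
Bounds for codes in the case of list decoding of finite volume.
\emph{Probl. Inf. Transm.}, 22, 1986.

\bibitem[Bli05]{Bli05}
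V.~M.~Blinovsky.
Code bounds for multiple packings over a nonbinary finite alphabet.
\emph{Probl. Inf. Transm.}, 41, 2005.

\bibitem[Bli08]{Bli08}
V.~M.~Blinovsky.
On the convexity of one coding-theory function.
\emph{Probl. Inf. Transm.}, 44, 2008.

\bibitem[Fin92]{Fin92}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.}, 20, 1992.

\bibitem[GLSS15]{GLSS15}
D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan.
A tail bound for read-$k$ families of functions.
\emph{Random Structures Algorithms}, 47, 2015.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[KZ24]{KZ24}
A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
\emph{Adv. Math.}, 445, 2024.

\bibitem[Plo60]{Plo60}
M.~Plotkin.
Binary codes with specified minimum distance.
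\emph{IRE Trans. Inform. Theory}, 6:445--450, 1960.

\bibitem[Rin73]{Rin73}
Y.~Rinott.
Multivariate majorization and rearrangement inequalities with some applications to probability and statistics.
\emph{Israel J. Math.}, 15:60--77, 1973.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{Proc. SODA}, 2012.

\bibitem[RYZ22]{RYZ22}
N.~Resch, C.~Yuan and Y.~Zhang.
Zero-rate thresholds and new capacity bounds for list-decoding and list-recovery.
arXiv:2210.07754, 2022. Journal version: \emph{IEEE Trans. Inform. Theory}, 70(9):6211--6238, 2024.

\bibitem[RYZ23]{RYZ23}
N.~Resch, C.~Yuan and Y.~Zhang.
Tight bounds on list-decodable and list-recoverable zero-rate codes.
arXiv:2309.01800, 2023.

\bibitem[ZBJ19]{ZBJ19}
Y.~Zhang, A.~J.~Budkuley and S.~Jaggi.
Generalized list decoding.
arXiv:1909.04264, 2019.

\end{thebibliography}

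\appendix

\section{Discussion of the function $g_{q,L,\ell}$ of~\cite{RYZ22}}
\label{app:g}

Let $g_{q,L,\ell}(w)$ be the value of $f$ at the distribution that spreads mass $w$ evenly over $q-\ell$ symbols and mass $1-w$ evenly over the other $\ell$. The arXiv version of~\cite{RYZ22} asserts that $g_{q,L,\ell}$ is convex on $[0,1]$ whenever $2\le\ell\le q-1$. (We have not compared it with the journal version.) This assertion fails, which is a further reason to avoid the function.

When $L=\ell+1$, the value $f(P)$ equals $L$ minus the probability that $L$ samples from $P$ are all distinct. Hence
\[
g_{3,3,2}(w)=3-\tfrac32w(1-w)^2,
\]
whose second derivative $6-9w$ is negative for $w>2/3$. Convexity can also fail inside $[0,1-\ell/q]$. Sorting by the number of samples that fall among the first $q-\ell$ symbols gives
\[
g_{7,4,3}(w)=4-\tfrac89w(1-w)^3-3w^2(1-w)^2+O(w^3)=4-\tfrac89w-\tfrac13w^2+O(w^3).
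\]
The argument in~\cite{RYZ22} overlooks ties. If two symbols compete for the last place among the top $\ell$, adding one copy of each raises the $\ell$-plurality by $1$, not by $2$.

The threshold theorem is unaffected, as the proof above shows. The derivations in~\cite{RYZ22} of the weight-constrained Plotkin bound and of the Elias--Bassalygo bound for $\ell\ge2$ do use this convexity, and we make no claim about those two statements.

\end{document}
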